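\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\F{\mathbb F}

\title[Learning Polynomials modulo Composites]{Learning Polynomials modulo
Composites via an Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Boolean functions represented by polynomials of fixed degree
modulo a fixed integer, or by programs over a fixed finite nilpotent group,
can be learned exactly from membership queries in deterministic polynomial
time. The learner is proper and its queries are non-adaptive. The main
ingredient is an extension theorem for polynomial maps on the Boolean cube.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
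Many classes of Boolean functions studied in learning theory have an algebraic
description. A polynomial $P$ over $\Z/m\Z$, together with a set $A$ of
residues, represents the function on $\{0,1\}^n$ that is true at $x$ exactly
when $P(x)\in A$; see \cite{BBR}. For constant degree and modulus these are
the functions computed by programs over finite nilpotent groups
\cite{BST,CGHT}. The learning problem is to identify such a function by asking
for its values. If the answers revealed the residue $P(x)$, interpolation
would suffice, and the corresponding problem for group-valued expressions was
solved by Gavald\`a, Tesson and Th\'erien \cite{GTT}. Here, however, we are
only told whether the residue lies in $A$.

When $m$ is a power of a prime $p$, the Boolean function is itself a polynomial
of constant degree over $\F_p$ and can be learned in that form. This fails
already for $m=6$. Gavald\`a and Th\'erien \cite{GT} organized the known
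learning algorithms according to the underlying monoid, and nilpotent groups
are not covered by their results. The closest earlier work is that of
Chattopadhyay, Gavald\`a, Hansen and Th\'erien \cite{CGHT}, who pointed out that
the class was not known to be learnable in any reasonable model. They gave a
polynomial time algorithm with membership queries under the additional
assumption that every variable occurs in a bounded number of monomials.
The obstacle is computational: the values at the points of bounded Hamming
weight determine the function, but they do not display the contributions
of the different primes separately.

Here we solve the problem without any restriction on the occurrences of the
variables. Our algorithm is deterministic, and it returns a polynomial with
the same modulus, degree bound and accepting set as the target, or a program
over the same group; see Theorem \ref{main}. The exponent in its running time
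is a very large constant. If a formula is accepted as the output, a short
argument gives a much smaller one (Remark \ref{fast}). With equivalence
queries added, learnability extends to all monoids in the variety $\mathbf{DO}$
whose subgroups are nilpotent (Theorem \ref{monoids}).

A related problem, that of writing a given polynomial over a fixed finite field
as a prescribed function of other polynomials, was solved by Bhattacharyya
\cite{Bh} and by Bhattacharyya and Bhowmick \cite{BB}. They regularize the given
polynomial and lift solutions one variable at a time. We too proceed variable
by variable. In our case the polynomials are hidden and several characteristics
occur at once, and regularity enters only the proof of correctness.

\section{Terminology}\label{sec:term}

\noindent
{\sl Polynomials.} \
Let $V$ be a finite set of variables. We identify $\{0,1\}^V$ with the power
set $2^V$, and put $x^S=1$ if $S\subseteq x$ and $x^S=0$ otherwise. We write
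$[k]=\{1,\dots,k\}$, and $B_z=\bigcup_{i\in z}B_i$ for a family of sets $B_i$.
A {\it minor} of a function $F$ on $2^V$ is a function $z\mapsto F(B_0\cup B_z)$
on some $2^Y$, where $B_0$ and the $B_i$ $(i\in Y)$ are pairwise disjoint,
possibly empty subsets of $V$. Restrictions to faces of the cube are minors.

A map $P$ from $2^V$ to an abelian group has a unique expansion
$P(x)=\sum_S P_Sx^S$. It has degree at most $d$ if $P_S=0$ for $|S|>d$.
Taking minors does not increase the degree. For pairwise disjoint sets
$e,D_1,\dots,D_k$, inclusion and exclusion gives
\begin{equation}\label{diff}
\sum_{I\subseteq[k]}(-1)^{k-|I|}P(e\cup D_I)=
\sum_{\substack{S\subseteq e\cup D_{[k]}\\ S\text{ meets every }D_i}}P_S.
\end{equation}
A function on $2^V$ has {\it complexity at most $K$} if it is of the form
$\theta\circ P$, where $P$ is a map of degree at most $K$ to an abelian group
of order at most $K$, and $\theta$ is arbitrary. A quantity is called
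{\it bounded} if it has an upper bound in terms of the parameters declared
fixed. Such bounds never depend on $V$. Any function of boundedly many functions
of bounded complexity again has bounded complexity.
\medskip

\noindent
{\sl The computational model.} \
An instruction over a finite monoid $M$ is a function $2^V\to M$ that depends
on at most one variable. A program is a sequence of instructions, and its output
is their product. Together with an accepting set $A\subseteq M$ it computes a
Boolean function. We use Angluin's model of exact learning \cite{Angluin}.
A membership query asks for the value of the target at a point. An equivalence
query proposes a hypothesis and, unless it is correct, is answered by a point
where it is wrong. A learner is proper if its output has the same kind of
representation as the target. Moduli, degrees and monoids are fixed, and time
is measured in terms of $n=|V|$.
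\medskip

\noindent
{\sl Nilpotency.} \
A {\it filtered group of length $d$} is a finite nilpotent group $N$ with
subgroups $N=N_0\supseteq N_1\supseteq\cdots$ such that
$[N_i,N_j]\subseteq N_{i+j}$ and $N_{d+1}=1$. Putting $N^+_i=N_{i+1}$ gives a
filtered group $N^+$ of length $d-1$. A map $2^V\to N$ is {\it adapted} if it
is a pointwise product of {\it elementary maps} $x\mapsto g^{x^S}$ with
$g\in N_{|S|}$. For an abelian group this means that the coefficient at $S$
lies in $N_{|S|}$. Adapted maps form the cube groups of Host and Kra \cite{HK}.
We need the following standard facts.
\begin{itemize}
\item[(a)] Minors of adapted maps are adapted.
\item[(b)] For $y\notin U$, a map $W$ on $2^{U\cup\{y\}}$ is adapted if and
only if its restriction to $2^U$ is adapted and
$x\mapsto W(x)^{-1}W(x\cup\{y\})$ is an adapted map from $2^U$ to $N^+$.
\item[(c)] A map is adapted if its restrictions to all faces of dimension at
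most $d+1$ are adapted.
\item[(d)] Adapted maps to a fixed filtered group have bounded complexity.
\end{itemize}
It is enough to check (a) on elementary maps. The identity
$[g^{x^S},h^{x^T}]=[g,h]^{x^{S\cup T}}$ shows that the adapted maps to $N^+$
form a normal subgroup of the adapted maps to $N$. Hence the maps described in
(b) form a group, which is generated by the elementary maps. Fact (c) follows
from (b) by induction on $d$ and $|V|$. In (d) we may assume that $N$ is a
$p$-group. In $\F_p[N]$ we have $g^{x^S}=1+(g-1)x^S$, and the $|N|$th power of
the augmentation ideal is zero. Thus an adapted map has degree at most $d|N|$
as a map to $\F_p[N]$.

\section{An extension theorem for polynomial maps}\label{sec:ext}

\noindent
Suppose that a function $F$ and a polynomial $W$ satisfy some pointwise relation
on a face of the cube. We would like to extend $W$ to the whole cube so that
the relation remains true. This is always possible once the face involves a
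certain bounded set of variables, which depends neither on $W$ nor on the
relation.

\begin{theorem}\label{extension}
Fix $K$ and a filtered group $N$. For every function $F$ on $2^V$ of complexity
at most $K$ there is a set $C\subseteq V$ of bounded size with the following
property. If $C\subseteq U\subseteq V$, then every adapted map
$W\colon 2^U\to N$ has an adapted extension $W'\colon 2^V\to N$ such that
$$\{(F(x),W'(x)): x\subseteq V\}=\{(F(x),W(x)): x\subseteq U\}.$$
\end{theorem}

\begin{remark}
The set $C$ cannot be dispensed with, even if $N$ is trivial: consider a
function of a single variable. For trivial $N$ the theorem says that $F$ takes
all its values on the subsets of a bounded set. This is the content of
Lemma \ref{small} below.
\end{remark}

\begin{remark}
The proof follows the regularization scheme of Green and Tao \cite{GrT} and of
Kaufman and Lovett \cite{KL}. A version for restricted alphabets over a prime
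field is due to Gowers and Karam \cite{GK}. We need arbitrary finite abelian
groups and an exact control of degrees, so we prove the required statements
directly.
\end{remark}

\noindent
We shall use the following theorem of K\'arolyi and Szab\'o
\cite[Theorem 3.1]{KS}.

\begin{theorem}\label{ks}
Let $p$ be a prime, and let $P\colon 2^V\to\bigoplus_j\Z/p^{\alpha_j}\Z$ have
degree at most $d$. Then $P(U)=P(V)$ for some $U\subseteq V$ with
$|U|\le d\sum_j(p^{\alpha_j}-1)$.
\end{theorem}

\noindent
The next lemma is known. It goes back to P\'eladeau and Th\'erien \cite{PT},
and the induction on the primes is that of Tardos and Barrington \cite{TB}.

\begin{lemma}\label{small}
For every finite abelian group $G$ and every $d$ there is a number $t=t(G,d)$
such that, if $P\colon 2^V\to G$ has degree at most $d$, then every
$x\subseteq V$ has a subset $x'$ with $|x'|\le t$ and $P(x')=P(x)$.
\end{lemma}

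\begin{proof}
Theorem \ref{ks} covers $p$-groups. Otherwise write $G=G'\oplus G''$ with $G'$
a nontrivial Sylow subgroup, and $P=(P',P'')$. By induction $s=t(G'',d)+1$ is
defined. It suffices to show that every large enough $x$ has a proper subset
with the same value. Take disjoint sets $X_1,\dots,X_s\subseteq x$ with
$|X_j|>t((G')^{2^{j-1}},d)$. Applying Theorem \ref{ks} in the variables of
$X_j$, choose successively nonempty sets $B_j\subseteq X_j$ such that
$$P'(x\setminus(B_I\cup B_j))=P'(x\setminus B_I)
\quad\text{for all } I\subseteq[j-1].$$
Then $P'(x\setminus B_I)=P'(x)$ for all $I\subseteq[s]$. By the choice of $s$,
some nonempty $I$ also satisfies $P''(x\setminus B_I)=P''(x)$.
\end{proof}

A {\it form of degree $k\ge1$} is a function $T$ from the $k$-element subsets of
$V$ to some $\F_p$. For pairwise disjoint sets put
$$T(B_1,\dots,B_k)=\sum_{v_1\in B_1,\dots,v_k\in B_k}T(\{v_1,\dots,v_k\}).$$
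A {\it diagonal of length $r$} for $T$ is a family of pairwise disjoint sets
$B_{a,i}$ $(a\in[r],\ i\in[k])$ such that $T(B_{a_1,1},\dots,B_{a_k,k})$ is $1$
if $a_1=\dots=a_k$ and $0$ otherwise. We call $\bigcup_iB_{a,i}$ its $a$th row.
After $s$ variables are deleted from $V$, a diagonal of length $r-s$ survives.
By Lemma \ref{small}, applied to the tuple of all the polynomials
$T(x\cap B_{a_1,1},\dots,x\cap B_{a_k,k})$, the total size of a diagonal may be
assumed bounded in terms of $p,k,r$.

\begin{lemma}\label{blocks}
Fix $p,k,K$. There is a number $r$ such that the following holds. If a form $T$
of degree $k$ over $\F_p$ has a diagonal of length $r$, and $Q$ has complexity
at most $K$, then there are pairwise disjoint sets $D_1,\dots,D_k$ of bounded
size with
$$T(D_1,\dots,D_k)=1\quad\text{and}\quad Q(D_I)=Q(\emptyset)
\ \text{ for all } I\subsetneq[k].$$
\end{lemma}

\begin{proof}
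We may assume that $Q$ is a map of degree at most $K$ to an abelian group of
order $m\le K$. Consider words $w=\varepsilon_1\cdots\varepsilon_r$ whose
letters are subsets of $[k]$, and let $D_i(w)$ be the union of the sets
$B_{a,i}$ with $i\in\varepsilon_a$. Then $T(D_1(w),\dots,D_k(w))$ counts the
occurrences of the letter $[k]$ in $w$. Grouping the monomials of $Q$ by the
rows they meet, we get
$$Q(D_{[k]}(w))=Q(\emptyset)+\sum_{j=1}^K\ \sum_{a_1<\dots<a_j}
Q_{a_1\dots a_j}(\varepsilon_{a_1},\dots,\varepsilon_{a_j}),$$
where each summand vanishes if one of its arguments is empty. By Ramsey's
theorem, if $r$ is large we may keep any prescribed number of rows and assume
that $Q_{a_1\dots a_j}$ depends only on $j$.

Take non-commuting variables $X_\varepsilon$ over $\Z/m\Z$, put $X_\emptyset=0$,
and set all monomials of degree greater than $K$ equal to zero. The elements
with constant term $1$ form a finite group, of order $q$ say. Now
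$Q(D_{[k]}(w))$ is determined by
$\overline w=\prod_a(1+X_{\varepsilon_a})$, and it equals $Q(\emptyset)$ when
$\overline w=1$.

Let $w\setminus Z$ be the word obtained by removing the elements of $Z$ from
each letter of $w$. Starting with the one-letter word $w_0=[k]$, define
$$w_i=w_{i-1}\,(w_{i-1}\setminus\{i\})^{q-1}\qquad(1\le i\le k).$$
Then $\overline{w_i\setminus Z}=1$ whenever $Z$ meets $[i]$. Indeed, if $i\in Z$
then $w_i\setminus Z$ is a $q$th power, and otherwise induction applies to each
factor. The word $w_k$ has length $q^k$ and contains the letter $[k]$ exactly
once. So we keep $q^k$ rows and take $D_i=D_i(w_k)$. Finally, Lemma \ref{small},
applied to the tuple formed by $T(x\cap D_1,\dots,x\cap D_k)$ and the
$Q(x\cap D_I)$, reduces these sets to bounded size.
\end{proof}

Let $G$ be a filtered abelian group with $G_0=G_1$, and let $R\colon2^V\to G$ be
adapted. Every nonzero homomorphism $\chi\colon G_k/G_{k+1}\to\F_p$, with $p$
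any prime, gives a form $S\mapsto\chi(R_S)$ of degree $k$. These are the
{\it leading forms} of $R$. We call $R$ {\it $r$-regular} if each of them has a
diagonal of length $r$. Like polynomials of high rank over a field \cite{KZ},
regular maps have a universality property.

\begin{lemma}\label{universal}
Fix $G$ as above and a number $s$. There is a number $r$ such that the following
holds. Let $R\colon2^V\to G$ be $r$-regular, let $J\subseteq V$, and let
$R'\colon 2^Y\to G$ be adapted, where $Y\supseteq J$ and $|Y|\le s$. Then there
are pairwise disjoint subsets $B_0$, $B_v$ $(v\in Y)$ of $V$ such that
$$(B_0\cup B_z)\cap J=z\cap J\quad\text{and}\quad R(B_0\cup B_z)=R'(z)
\quad\text{for all } z\subseteq Y.$$
\end{lemma}

\begin{proof}
We first show that, for a set $B$ of bounded size and any $h\in G_k$, there are
pairwise disjoint sets $D_1,\dots,D_k\subseteq V\setminus B$ of bounded size
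such that, modulo $G_{k+1}$,
\begin{equation}\label{correct}
R(e\cup D_I)\equiv
\begin{cases}R(e)+h&\text{if } I=[k],\\ R(e)&\text{otherwise}\end{cases}
\qquad\text{for all } e\subseteq B.
\end{equation}
Let $\chi$ be as above. Apply Lemma \ref{blocks} on $V\setminus B$ to its
leading form and to $Q(y)=(R(e\cup y))_{e\subseteq B}$. Modulo $G_{k+1}$ only
the $k$-element sets $S$ contribute to \eqref{diff}, and their contribution does
not depend on $e$. We therefore obtain \eqref{correct} for some $h$ with
$\chi(h)=1$.

Repeat this construction, each time adding the sets just found to $B$. The
componentwise union of any subfamily of the resulting $k$-tuples satisfies
\eqref{correct} with the sum of the corresponding elements $h$. Let
$\Sigma\subseteq G_k/G_{k+1}$ be the set of sums obtained so far, including $0$.
If $\Sigma$ is not the whole group, then its stabilizer is a proper subgroup,
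and we choose the next $\chi$ to vanish on it. The next step then enlarges
$\Sigma$. After at most $|G|$ steps every $h$ is obtained.

Now suppose that $R'(\emptyset)=R(\emptyset)$. Put $B_0=\emptyset$ and start
with $B_v=\{v\}\cap J$. The error $E(z)=R'(z)-R(B_z)$ is adapted and has no
constant term. Assume that its values lie in $G_k$, as they do for $k=1$. Modulo
$G_{k+1}$ it is then a sum of terms $hz^S$ with $h\in G_k$ and $1\le|S|\le k$.
For such a term use \eqref{correct} with $B=B_Y$, choose a surjection
$\sigma\colon[k]\to S$, and add $D_i$ to $B_{\sigma(i)}$ for each $i$. Modulo
$G_{k+1}$ this removes the term and changes no other. Having treated every term
we pass to $k+1$, and eventually $E=0$. Boundedly many sets of bounded size
have been used, so a bounded $r$ suffices.

In general, adjoin a new variable $y$ to $Y$, apply the case just proved to
$R'(z)+(1-z^{\{y\}})(R(\emptyset)-R'(\emptyset))$, and take $B_y$ for $B_0$.
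\end{proof}

We turn to forms without long diagonals. Consider a list of forms $T_\alpha$ of
degrees $k_\alpha$ over $\F_p$. A {\it labelled partition} of $[k]$ is a
partition in which every part $I$ carries a label $\alpha$ with $k_\alpha=|I|$.
The list {\it generates $T$ off $J$} if there are constants $c_\lambda$,
indexed by the labelled partitions, such that
\begin{equation}\label{generate}
T(v_{[k]})=\sum_\lambda c_\lambda\prod_{(I,\alpha)\in\lambda}T_\alpha(v_I)
\end{equation}
for all distinct $v_1,\dots,v_k\in V\setminus J$. Here $v_I=\{v_i:i\in I\}$.
This relation is transitive. The next proof combines Chevalley's indicator
polynomial with the device of solving a minimal equation for one coordinate,
which is used for tensors in \cite{BDR}.

\begin{lemma}\label{lowrank}
Fix $p,k,r$. A form $T$ of degree $k$ over $\F_p$ with no diagonal of length $r$
is generated, off a set of bounded size, by boundedly many forms of degree less
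than $k$.
\end{lemma}

\begin{proof}
For $a\in[r]^k$ let $\delta_a$ be $1$ if all coordinates of $a$ are equal and
$0$ otherwise. By assumption
$$\prod_{a\in[r]^k}\Bigl(1-\bigl(T(B_{a_1,1},\dots,B_{a_k,k})-\delta_a
\bigr)^{p-1}\Bigr)=0$$
for all pairwise disjoint sets $B_{b,i}$. Put $\ell=(p-1)r^k$ and split
$[k\ell]$ into $kr$ sets $I_{b,i}$ of equal size. Given distinct variables
$v_1,\dots,v_{k\ell}$, substitute $B_{b,i}=x\cap v_{I_{b,i}}$. The coefficient
of the monomial containing all $k\ell$ variables must vanish. Up to the nonzero
factor $\pm((p-1)!)^{r^k}$ it equals $\sum_\pi\prod_{S\in\pi}T(v_S)$, where
$\pi$ runs over the partitions of $[k\ell]$ that consist of exactly $p-1$
transversals of $I_{a_1,1},\dots,I_{a_k,k}$ for each $a$. Such partitions exist.
We thus have an identity
\begin{equation}\label{identity}
\sum_\pi c_\pi\prod_{S\in\pi}T(v_S)=0
\quad\text{for all distinct } v_1,\dots,v_{k\ell},
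\end{equation}
where $\pi$ runs over all partitions of $[k\ell]$ into $k$-element sets, and
the constants $c_\pi$ are not all zero.

Choose an identity of this kind with $\ell\ge1$ minimal. After renumbering,
$[k]$ is a part of some $\pi$ with $c_\pi\ne0$. The cofactor of $T(v_{[k]})$ in
\eqref{identity} is a sum of the same kind with $\ell-1$ in place of $\ell$.
By minimality it is nonzero for some distinct $v_{k+1},\dots,v_{k\ell}$; for
$\ell=1$ it is a nonzero constant. Fix these variables, let $J$ be their set,
and solve \eqref{identity} for $T(v_{[k]})$. In the remaining terms each factor
is a constant or a form evaluated at $v_I$ for some $I\subsetneq[k]$. We extend
these forms by zero to the sets meeting $J$. For $k=1$ no terms remain, and $T$
vanishes off $J$.
\end{proof}

The following principle will be used twice. Suppose that a process starts with
an object of bounded size, that the size after each step is bounded in terms of
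the size before it, and that each step lexicographically decreases a vector of
fixed length whose entries are nonnegative integers not exceeding the size.
Then the number of steps and the final size are bounded. This follows from
K\"onig's lemma, applied to the tree of possible sequences of sizes and vectors.

We next realize \eqref{generate} by a polynomial. As in the work of Tao and
Ziegler \cite{TZ}, binomial coefficients of integer lifts take the place of
division by factorials.

\begin{lemma}\label{integrate}
Fix $p,k,r,m$, and let $T$ be as in Lemma \ref{lowrank}. There is a map
$\Theta\colon2^V\to\Z$ of degree at most $k$ such that $\Theta_S\equiv T(S)
\pmod p$ whenever $|S|=k$, and $\Theta(x)$ modulo $m$ is a function of $x\cap J$
and $Q(x)$. Here $J$ is a set of bounded size, and $Q$ is a map of degree less
than $k$ to an abelian group of bounded order.
\end{lemma}

\begin{proof}
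Start with the list $(T_\alpha)$ and the set $J$ given by Lemma \ref{lowrank}.
With a list we associate the map $R$ whose coordinates are
$R_\alpha(x)=\sum_{|S|=k_\alpha}T_\alpha(S)x^S$. It is adapted to the filtration
whose $j$th term is spanned by the coordinates with $k_\alpha\ge j$. Its leading
forms are the nontrivial linear combinations of members of the list of equal
degree.

We may assume that the restriction of $R$ to $2^{V\setminus J}$ is regular
enough for Lemma \ref{universal} with $s=k$. For if it is not, then some leading
form has no diagonal of a certain length, bounded in terms of $|J|$ and the
length of the list. Apply Lemma \ref{lowrank} to this form, replace one member
occurring in it by the resulting forms of smaller degree, and enlarge $J$
accordingly. The new list still generates $T$ off $J$. The vector that counts
the members of degrees $k-1,\dots,1$ decreases lexicographically, so the process
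ends with a bounded list and a bounded $J$.

Sum \eqref{generate} over $v_i\in B_i$, for disjoint sets
$B_i\subseteq V\setminus J$. We get
$$T(B_1,\dots,B_k)=\sum_\lambda c_\lambda\prod_{(I,\alpha)\in\lambda}
y_{I,\alpha},\qquad y_{I,\alpha}=T_\alpha(B_i:i\in I).$$
By \eqref{diff}, $y_{I,\alpha}$ is the coefficient of $z^I$ in
$R_\alpha(B_0\cup B_z)$. So Lemma \ref{universal} shows that the $y_{I,\alpha}$
can be given arbitrary values independently. Distinct labelled partitions give
distinct squarefree monomials in these quantities, and such monomials are
linearly independent as functions. Since the left side is symmetric in
$B_1,\dots,B_k$, the coefficients $c_\lambda$ are invariant under the
permutations of $[k]$. Therefore $c_\lambda=c_\nu$ depends only on the vector
$\nu$, where $\nu_\alpha$ is the number of parts labelled $\alpha$.

From now on regard $T_\alpha(S)$ and $c_\nu$ as integers in $\{0,\dots,p-1\}$,
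and the $R_\alpha$ as integer polynomials. Put
$$\Theta_0(x)=\sum_\nu c_\nu\prod_\alpha\binom{R_\alpha(x)}{\nu_\alpha},$$
the sum being over all $\nu$ with $\sum_\alpha\nu_\alpha k_\alpha=k$. The binomial
coefficient counts the ways of choosing $\nu_\alpha$ members contained in $x$
from a family that has $T_\alpha(S)$ copies of each $S$. Hence $\Theta_0$ has
degree at most $k$. Its coefficient at a $k$-element set comes from choices
that partition this set, so modulo $p$ it is the right side of
\eqref{generate}. Thus the coefficients at the $k$-element sets disjoint from
$J$ are correct. We correct the others by adding $\sum_{w\in J}x^{\{w\}}P_w(x)$,
with suitable integer polynomials $P_w$ of degree less than $k$. For $Q$ we take
the tuple of all $R_\alpha$ and $P_w$, reduced modulo $m\cdot k!$.
\end{proof}

\begin{lemma}\label{regular}
Fix $K$ and a function $\rho\colon\mathbb N\to\mathbb N$. Every function $F$ on
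$2^V$ of complexity at most $K$ can be written as
$$F(x)=\Phi(x\cap J,R(x)),$$
where $R$ is a $\rho(|J|+|G|)$-regular map to a filtered abelian group $G$ of
length $K$, and $|J|$ and $|G|$ are bounded.
\end{lemma}

\begin{proof}
Start with $J=\emptyset$, $G_0=\dots=G_K$, and the polynomial $R$ that
determines $F$. We keep $R(\emptyset)=0$ throughout by subtracting constant
terms. Suppose that the leading form given by $\chi\colon G_k/G_{k+1}\to\F_p$
has no diagonal of the required length. Apply Lemma \ref{integrate} to it with
$m=|G|$, and add the set it provides to $J$. Choose $g\in G_k$ with $\chi(g)=1$.
Then $R'=R-\Theta g$ is adapted to the filtration in which $G_k$ is replaced by
the kernel of $\chi$ in $G_k$. If $k=1$ we replace $G_0$ as well, and omit the
constant map $Q$. Otherwise $Q$ is adapted to the filtration of its target whose
$j$th term is the whole group for $j<k$ and zero for $j\ge k$.

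Now $R(x)$ is a function of $x\cap J$ and $(R'(x),Q(x))$, and we replace $R$ by
this pair. The vector $(|G_K|,\dots,|G_1|)$ decreases lexicographically, and
the principle above applies.
\end{proof}

\noindent{\it Proof of Theorem \ref{extension}.}
Write $F(x)=\Phi(x\cap J,R(x))$ as in Lemma \ref{regular}, with a function
$\rho$ to be specified shortly. Let $C$ consist of $J$ and, for each leading
form of $R$, the rows of a diagonal of length $\rho(|J|+|G|)$ and of bounded
total size.

Let $U$ and $W$ be given, and let $d$ be the larger of the lengths of $G$ and
$N$. The pair $(R,W)$ is an adapted map from $2^U$ to $G\times N$. By (d) its
complexity is bounded in terms of $K$, $N$ and $|G|$. A second application of
Lemma \ref{regular} gives
$$R(x)=\Psi_1(x\cap\tilde J,\tilde R(x)),\qquad
W(x)=\Psi_2(x\cap\tilde J,\tilde R(x))\qquad(x\subseteq U).$$
Here we arrange that $J\subseteq\tilde J\subseteq U$, and that
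$\tilde R\colon2^U\to\tilde G$ is regular enough for Lemma \ref{universal} with
$s=|\tilde J|+d+1$. Both $|\tilde J|$ and the complexity of $\tilde R$ are
bounded in terms of $K$, $N$ and $|J|+|G|$ alone, and these bounds do not
involve $\rho$. We may therefore fix $\rho$ in advance so that Lemma
\ref{blocks} applies on $U\setminus\tilde J$ to each leading form of $R$, with
$Q=\tilde R$.

Taking constant maps in Lemma \ref{universal} we see that
\begin{equation}\label{onto}
\{(u\cap\tilde J,\tilde R(u)):u\subseteq U\}=2^{\tilde J}\times\tilde G.
\end{equation}
In particular $\Psi=(\Psi_1,\Psi_2)$ is defined on all of this set.
\medskip

\noindent{\sl Claim 1. If $Y\supseteq\tilde J$ is any finite set and
$R'\colon2^Y\to\tilde G$ is adapted, then
$z\mapsto\Psi(z\cap\tilde J,R'(z))$ is adapted.}

By (c) it is enough to consider a face with at most $d+1$ free variables. After
fixing the variables that are neither free nor in $\tilde J$, we may assume that
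$|Y|\le|\tilde J|+d+1$. Then Lemma \ref{universal} exhibits the map in question
as a minor of $(R,W)$, and (a) applies.
\medskip

\noindent{\sl Claim 2. For all $j\subseteq\tilde J$, $a\in\tilde G$ and $k\ge1$,
$$\Psi_1(j,a+\tilde G_k)=\Psi_1(j,a)+G_k.$$}

For $h\in\tilde G_k$ apply Claim 1 to $R'(z)=az^{\{0\}}+hz^{[k]}$, where $Y$
consists of $\tilde J$ and new variables $0,1,\dots,k$. Use \eqref{diff} with
$e=j\cup\{0\}$ and $D_i=\{i\}$. It shows that $\Psi_1(j,a+h)-\Psi_1(j,a)$ lies
in $G_k$, and is congruent modulo $G_{k+1}$ to the coefficient at $[k]$, namely
$\Psi_1(\emptyset,h)-\Psi_1(\emptyset,0)$. Its class $\varphi_k(h)$ therefore
does not depend on $j$ or $a$. It follows that
$\varphi_k\colon\tilde G_k\to G_k/G_{k+1}$ is a homomorphism.

Suppose that $\varphi_k$ is not onto. Then some nonzero
$\chi\colon G_k/G_{k+1}\to\F_p$ vanishes on its image. Let $T$ be the
corresponding leading form of $R$. Lemma \ref{blocks} gives sets
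$D_i\subseteq U\setminus\tilde J$ with $T(D_1,\dots,D_k)=1$ and
$\tilde R(D_I)=\tilde R(\emptyset)$ for $I\ne[k]$. For these $I$ we also have
$R(D_I)=R(\emptyset)$. By \eqref{diff} the element
$h=\tilde R(D_{[k]})-\tilde R(\emptyset)$ lies in $\tilde G_k$, and
$$\chi(\varphi_k(h))=\chi\bigl(R(D_{[k]})-R(\emptyset)\bigr)
=T(D_1,\dots,D_k)=1,$$
a contradiction. So every $\varphi_k$ is onto. Any element of $\Psi_1(j,a)+G_k$
can now be reached modulo $G_{k+1}$ by adding an element of $\tilde G_k$ to $a$,
then modulo $G_{k+2}$ by adding an element of $\tilde G_{k+1}$, and so on.
This proves the claim.
\medskip

We now lift $R$ through $\Psi_1$, in the way cubes are lifted in the theory of
nilspaces \cite{CS}. That is, we extend $\tilde R$ to an adapted map
$R'\colon2^V\to\tilde G$ with
\begin{equation}\label{lift}
\Psi_1(x\cap\tilde J,R'(x))=R(x)\qquad(x\subseteq V).
\end{equation}
Start with $R'(x)=\tilde R(x\cap U)$, which satisfies \eqref{lift} on $2^U$, and
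treat the sets $S\not\subseteq U$ in order of increasing size. When $S$ is
reached, the two sides of \eqref{lift} agree on its proper subsets. Both sides
are adapted, by Claim 1, so at $S$ they differ by an element of $G_{|S|}$. By
Claim 2 we can make them agree at $S$ by adding a term $hx^S$ with
$h\in\tilde G_{|S|}$ to $R'$. This changes no value on $2^U$ or at a set treated
earlier.

Put $W'(x)=\Psi_2(x\cap\tilde J,R'(x))$. This map extends $W$, and it is adapted
by Claim 1. Given $x\subseteq V$, use \eqref{onto} to find $u\subseteq U$ with
$u\cap\tilde J=x\cap\tilde J$ and $\tilde R(u)=R'(x)$. Then $W(u)=W'(x)$.
Moreover $u\cap J=x\cap J$, and $R(u)=R(x)$ by \eqref{lift}, so that
$F(u)=F(x)$. \qed

\section{Nilpotent groups}

\noindent
Learning is a special case of the following problem, in which each point of the
cube is given a list of admissible values.

\begin{proposition}\label{lists}
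Fix $K$ and a filtered group $N$ of length $d$. Let $L\colon2^V\to2^N$ be a
function of complexity at most $K$, accessible only by queries. In deterministic
polynomial time, and by querying only sets of bounded size, one can find an
adapted map $W$ with
$$W(x)\in L(x)\quad\text{for all } x\subseteq V,$$
or determine that there is none. The map is returned as a product of $O(n^d)$
elementary maps.
\end{proposition}

\begin{proof}
We use induction on $d$, for all $K$ at once. If $N$ is trivial we have to check
whether $1\in L(x)$ for all $x$, and by Lemma \ref{small} it is enough to look at
sets of bounded size. The output in this case is the empty product.

In general, by a solution on $U$ we mean an adapted map $W$ on $2^U$ with
$W(x)\in L(x)$ for all $x\subseteq U$. Given such a solution and $y\notin U$,
define
$$L'(x)=N_1\cap W(x)^{-1}L(x\cup\{y\})\qquad(x\subseteq U).$$
By (b), the extensions of $W$ to a solution on $U\cup\{y\}$ correspond to the
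adapted maps $\Delta\colon2^U\to N^+$ with $\Delta(x)\in L'(x)$. By (d), the
complexity of $L'$ is bounded in terms of $K$ and $N$, whatever $U$ and $W$ may
be. So by induction we can find $\Delta$ in polynomial time whenever it exists.
The extension is obtained by appending to $W$ the elementary factors of $\Delta$,
each set $S$ being replaced by $S\cup\{y\}$.

Let $c$ be the bound on $|C|$ in Theorem \ref{extension}. The algorithm tries
every set $C$ with $|C|\le c$. It looks for a solution on $C$ by exhaustive
search, and then adjoins the other variables one by one as above, always taking
the first extension found. If some step fails, it passes to the next $C$.

Anything returned in this way is a solution on $V$. Conversely, suppose that a
solution on $V$ exists, and consider the set $C$ that Theorem \ref{extension}
provides for $F=L$. There is a solution on $C$, obtained by restriction. By the
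theorem {\it every} solution on a set $U\supseteq C$ extends to a solution on
$V$, and hence to one on $U\cup\{y\}$. So no step fails for this $C$. Altogether
there are $O(n^{c+1})$ recursive calls. A query to $L'$ costs one query to $L$
at a set with one more element, and each of the at most $n$ extension steps
appends $O(n^{d-1})$ factors.
\end{proof}

\begin{remark}
The algorithm never computes the regular maps of Section \ref{sec:ext}. It
also decides representability. Given, say, a polynomial of fixed degree modulo
$6$ with an accepting set, it determines in polynomial time whether the same
Boolean function has a representation of another fixed degree modulo $10$.
\end{remark}

\begin{theorem}\label{main}
Each of the following classes can be learned exactly and properly, in
deterministic polynomial time, from non-adaptive membership queries:
\begin{itemize}
\item[(i)] the Boolean functions represented by polynomials of degree at most $d$
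over $\Z/m\Z$ with accepting set $A$, for fixed $m$, $d$ and $A$;
\item[(ii)] the Boolean functions computed by programs of any length over a
finite nilpotent group $N$ with accepting set $A$, for fixed $N$ and $A$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i) take $N_0=\dots=N_d=\Z/m\Z$ and $N_{d+1}=0$, so that the adapted maps
are the polynomials of degree at most $d$. In case (ii) take $N_0=N_1=N$ and
$N_{i+1}=[N_i,N]$. Every instruction is adapted. Conversely, each $g\in N_k$,
$k\ge1$, is a product of commutators $[g_1,\dots,g_k]$ and their inverses. For
$S=\{v_1,\dots,v_k\}$ we have
$$[g_1,\dots,g_k]^{x^S}=[g_1^{x^{\{v_1\}}},\dots,g_k^{x^{\{v_k\}}}].$$
Thus every elementary map is the output of a program of bounded length, and the
adapted maps are exactly the outputs of programs.

For the target $f$ put $L(x)=A$ if $f(x)=1$ and $L(x)=N\setminus A$ otherwise.
This function has bounded complexity by (d), and the solutions in Proposition
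\ref{lists} are precisely the representations of $f$. Only sets of bounded size
are queried, so all of them can be asked in advance.
\end{proof}

\begin{remark}\label{fast}
If $A$ is unknown, one tries each possibility. If the output need not be proper,
Lemma \ref{small} alone gives a faster learner. In case (i) put
$t=t((\Z/m\Z)^2,d)$. Two functions of the class that agree on all sets of size
at most $t$ are equal. Split a set $X$ of at least $4t$ variables into nearly
equal parts $X_1,\dots,X_{4t}$. For each $x$ the minor $z\mapsto f(x\cap X_z)$
belongs to the class. Hence $f(x\cap X)$ is a fixed function of the values
$f(x\cap X_z)$ with $|z|\le t$, and for these $|X_z|\le|X|/2$. Recursing from
$X=V$ down to sets of fewer than $4t$ variables, on which $f$ is queried, we
obtain a formula for $f$ with $O(n^{4t})$ gates of bounded fan-in. Case (ii) is
similar, by (d).
\end{remark}

\begin{remark}
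Random examples are unlikely to replace the queries, even for $d=1$ and $m=6$.
The linear forms with coefficients $0$ and $1$ and accepting set $\{3,4,5\}$ were
proposed as a weak pseudorandom function in \cite{BIPSW}.
\end{remark}

A finite monoid that is not a group has an idempotent other than $1$. Short
programs over it compute the indicator function of any single point, so
membership queries alone cannot suffice. With equivalence queries we can treat
a class that contains both the nilpotent groups and the variety $\mathbf{DA}$
studied in \cite{GTT}. Recall that $\mathbf{DO}$ consists of the finite monoids
whose regular $\mathcal D$-classes are orthodox semigroups.

We use the following description, for which see Tesson and Th\'erien \cite{TT}.
A {\it cut} replaces a word by the part before, or the part after, the first or
the last occurrence of a specified letter. It is possible only if that letter
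occurs. Let $M\in\mathbf{DO}$ have only nilpotent subgroups. Then there are a
number $s$ and a finite nilpotent group $N$ such that the product of a word
$u$ over the alphabet $M$ is determined by these data: which sequences of at
most $s$ cuts can be performed on $u$, and the images of the resulting words
under all homomorphisms $M^*\to N$.

\begin{theorem}\label{monoids}
Fix a monoid $M\in\mathbf{DO}$ whose subgroups are nilpotent. The Boolean
functions computed by programs over $M$ can be learned exactly from membership
and equivalence queries, with circuits as hypotheses, in deterministic time
polynomial in $n$.
\end{theorem}

\begin{proof}
On input $x$ the instructions of the target program spell a word over $M$. The
first or last occurrence of a letter in a given interval of positions is found
by a decision tree of rank one, that is, by a path with leaves attached.
Composing boundedly many such searches, we obtain a tree of bounded rank $r$ that
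locates all the pieces produced by at most $s$ cuts. The inputs reaching a given
leaf form a face. On this face the images of the pieces in $N$ are outputs of
programs over $N$, so the target $f$ has complexity at most some bounded $K$
there.

By Blum's conversion \cite{Blum}, there is a list $\tau_1,\dots,\tau_q$ of
distinct conjunctions of at most $r$ literals, with $\tau_q$ empty, such that
the first $\tau_i$ satisfied by $x$ determines the leaf reached by $x$. We adapt
the level technique for learning decision lists \cite{HSW}. For each of the
$O(n^r)$ conjunctions $\tau$ of at most $r$ literals, keep a level, a face
$Q_\tau$ and a function $g_\tau$. Initially these are $1$, the empty set and $0$.
The hypothesis lists the conjunctions by increasing level, and answers
$g_\tau(x)$ for the first $\tau$ satisfied by $x$.

A counterexample $x$ is charged to that $\tau$. If $x\in Q_\tau$, raise the level
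of $\tau$ by one and reset $Q_\tau$ and $g_\tau$. Otherwise replace $Q_\tau$ by
the smallest face containing $Q_\tau$ and $x$, and try to learn $f$ on this face
as a function of complexity at most $K$. To do so, run the algorithm of
Proposition \ref{lists}, within its time bound, for each of the finitely many
abelian groups of order at most $K$ and each accepting set, with degree $K$.
Let $g_\tau$ be the first function found, or $0$ if there is none.

We show by induction on $i$ that the level of $\tau_i$ never exceeds $i$. While
$\tau_i$ is on level $i$, all of $\tau_1,\dots,\tau_{i-1}$ precede it. So the
counterexamples charged to it reach one and the same leaf, and $Q_{\tau_i}$ is
contained in the face of that leaf. Hence $g_{\tau_i}=f$ on $Q_{\tau_i}$, and the
level is not raised. Since $\tau_q$ is always satisfied, nothing is charged to
a conjunction on a level above $q$. On each level a conjunction is charged at
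most $n+2$ times, because its face can grow at most $n+1$ times. As $q=O(n^r)$,
the hypothesis is correct after $O(n^{2r+1})$ counterexamples.
\end{proof}

\end{document}
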